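# A short proof of the randomised memory bound for stochastic Muller games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horn determined exactly how much memory randomised strategies need to win stochastic Muller games almost surely. We give a short, self-contained proof of both bounds. The upper bound follows from one rule: use the recursively constructed strategies where they apply, and elsewhere choose both the move and the memory state uniformly at random. The lower bound is a repeated game on a square table, which Eve wins by copying Adam's last move.

## 1. The theorem

Fix a finite set $C$ of colours and a Muller condition $\mathcal F\subseteq 2^C$. A set $X\subseteq C$, possibly empty, is *owned* by Eve if $X\in\mathcal F$, and by Adam otherwise. Throughout, $P$ denotes either player and $Q$ the opponent.

An *arena* is a finite directed graph in which every vertex has a successor. Each vertex carries at most one colour and belongs to Eve, Adam or chance. A chance vertex has a fixed distribution whose support is its set of successors. A *play* is an infinite path. It is won by the owner of the set of colours that it sees infinitely often.

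A *strategy with memory $M$* starts in a given state of $M$, which may be an infinite set. At vertex $v$ with memory state $m$, it draws the next memory state. If $v$ belongs to the player, it also independently draws a successor of $v$. Both distributions depend only on the *configuration* $(v,m)$. From a given initial vertex, a strategy is *sure* if it wins every play consistent with it, and *almost-sure* if it wins with probability 1 against every opposing strategy.

The *children* of $X\subseteq C$ are the maximal subsets of $X$ that do not have the same owner as $X$. A set without children is a *leaf*, so the owner of a leaf owns all its subsets. Unfolding the child relation from $C$ gives the *Zielonka tree*. Put $r_P(X)=1$ if $X$ is a leaf. Otherwise, with $Y$ ranging over the children of $X$, put

$$
r_P(X)=
\begin{cases}
\displaystyle\max_Y\, r_P(Y) & \text{if $Q$ owns $X$,}\\[2mm]
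\displaystyle\sum_{Y\text{ not a leaf}} r_P(Y)\;+\;[\,\text{some $Y$ is a leaf}\,] & \text{if $P$ owns $X$,}
\end{cases}
$$

where the bracket is 1 if its condition holds and 0 otherwise. Horn's number is $r_{\mathcal F}=r_{\mathrm{Eve}}(C)$.

**Theorem 1 (Horn [9]).**

**(a)** In any arena, if Eve has an almost-sure strategy from a vertex $s$, then she has one with at most $r_{\mathcal F}$ memory states.

**(b)** If $\mathcal F\ne\emptyset$, there is an arena without chance vertices, and a vertex of it, from which Eve has a sure strategy but no almost-sure strategy with fewer than $r_{\mathcal F}$ memory states.

The hypothesis $\mathcal F\neq\emptyset$ is implicit in [9]. Without it Eve wins no play.

## 2. Previous work and what is new

Zielonka [11] introduced the tree. Dziembowski, Jurdziński and Walukiewicz [8] used it to find the exact memory of pure strategies in two-player games. Chatterjee [3, 4] extended their bound to stochastic games. Chatterjee, de Alfaro and Henzinger [5] showed that randomisation removes the need for memory for upward-closed conditions, and Chatterjee [3] obtained improved upper bounds for general conditions. Horn [9] proved the tight bound.

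Casares, Colcombet and Lehtinen [1] and Casares and Ohlmann [2] later gave new approaches to the bound of [8], through good-for-games Rabin automata and universal graphs respectively. These concern pure strategies in games without chance. The only previous proof of Theorem 1 that I know is Horn's.

The contribution here is a simpler proof of each half.

* **Upper bound.** Horn imports two decomposition lemmas from the work on pure strategies. He then builds three strategies from attractors and cyclic counters, and verifies them in six propositions. Our proof has one gluing lemma and an induction with two cases. It uses no attractors, counters or hitting-probability estimates, and assumes no decomposition, determinacy or positionality theorem. Sibling leaves need no separate analysis: they prescribe identical behaviour, so they can share a memory state.
* **Lower bound.** Horn's arena is a multi-level traversal with two kinds of colour-selection gadget, which Eve wins by rotating through the children at each level. Ours is an $r_{\mathcal F}\times r_{\mathcal F}$ table of colour sets. Eve has one vertex, and she wins by repeating Adam's last move.

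Several ideas are inherited. Induction on traps goes back to McNaughton [10] and Zielonka [11], and the sum/max accounting to [8]. Lemma 2 is the standard fact behind end components [7]. Uniform random play as a substitute for memory comes from [5]. From Horn we keep the shared state for leaves, the retention of one child at Adam's nodes, and the testing of Eve against one fixed branch at a time.

As in [9], memory updates may be random. We do not address the separate question for deterministic updates raised in [6].

## 3. Fair runs

Fix a finite-memory strategy of $P$. An *outcome* at a configuration $(v,m)$ is a result, of positive probability, of the draws made there by $P$ and chance. It consists of the next memory state and, unless $v$ belongs to $Q$, the next vertex.

A *run* is an infinite sequence of configurations, starting anywhere, whose vertices form a play and each of whose steps realises an outcome. It is *fair* if, at every configuration that occurs infinitely often, every outcome is realised infinitely often. Deleting a finite prefix changes neither fairness nor the winner.

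**Lemma 2.** Whatever $Q$ does, the run is fair with probability 1.

*Proof.* Fix a configuration, an outcome there of probability $p>0$, and a time $n$. The probability that the configuration is visited at least $k$ times after time $n$, with the outcome missed on the first $k$ of these visits, is at most $(1-p)^k$. Let $k\to\infty$, and take the union over the countably many choices. ∎

Say that a finite-memory strategy of $P$ *wins an arena fairly* if $P$ wins all its fair runs there. By Lemma 2, such a strategy is almost-sure from every vertex. The empty arena is won vacuously.

"With memory $k$" will mean with at most $k$ states. We can always pad to exactly $k$ by adding states that imitate an existing one.

## 4. The upper bound

A set $H$ of vertices is a *$P$-trap* if

* every vertex of $P$ or chance in $H$ has all its successors in $H$, and
* every vertex of $Q$ in $H$ has some successor in $H$.

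A trap induces an arena. A $P$-trap of a $P$-trap is a $P$-trap of the whole arena. A union of $P$-traps is a $P$-trap, so every set of vertices contains a largest $P$-trap, possibly empty.

A strategy *plays freely* at a configuration if it draws the next memory state uniformly from its whole memory set and, if it is to move, draws a successor uniformly.

**Lemma 3 (gluing).** Let $H$ be the largest $P$-trap contained in a set $S$ of vertices. Let $\sigma'$ be a strategy of $P$ with memory $M'$ that wins $H$ fairly. Let $\sigma$ be a strategy of $P$ in the whole arena, with finite memory $M\supseteq M'$, that follows $\sigma'$ on $H\times M'$ and plays freely on $(S\setminus H)\times M'$.

Then $P$ wins every fair run of $\sigma$ that eventually stays in $S$ and has its memory in $M'$ infinitely often.

*Proof.* Delete a prefix so that every remaining configuration occurs infinitely often. Let $I\subseteq S$ be the set of vertices that occur with memory in $M'$.

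Each $v\in I\setminus H$ occurs in a configuration where $\sigma$ plays freely, so the next memory state can lie in $M'$. By fairness, all successors of $v$ are in $I$ if $v$ belongs to $P$ or chance, and some successor is in $I$ if $v$ belongs to $Q$. Hence $H\cup I$ is a $P$-trap contained in $S$, and so $I\subseteq H$.

Thus, whenever the memory is in $M'$, the vertex is in $H$, the strategy follows $\sigma'$, and the memory stays in $M'$. A tail of the run is therefore a fair run of $\sigma'$, which $P$ wins. ∎

The lemma includes the case $H=\emptyset$, where the proof shows that no such run exists.

**Proposition 4.** Let $G$ be an arena with vertex set $V$ and all its colours in $X\subseteq C$. For each player $P$, one of the following holds:

(i) $P$ wins $G$ fairly with memory $r_P(X)$;

(ii) $Q$ wins some nonempty $P$-trap of $G$ fairly with memory $r_Q(X)$.

*Proof.* We use induction on $|X|+|V|$, for both players at once. If $V$ is empty, (i) holds. Otherwise $V$ is itself a nonempty $P$-trap. If $X$ is a leaf, its owner wins every play, so (i) or (ii) holds. Assume now that $X$ is not a leaf and that (ii) fails. We prove (i).

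**Case 1: $P$ owns $X$.** For each child $Y$ of $X$, let $S_Y$ be the set of vertices that are uncoloured or have a colour in $Y$. Let $H_Y$ be the largest $P$-trap contained in $S_Y$.

Since $r_Q(Y)\le r_Q(X)$, alternative (ii) also fails for $H_Y$ and $Y$. By induction, $P$ wins $H_Y$ fairly using a strategy $\sigma_Y$ with a memory set $M_Y$ of size $r_P(Y)$. If $Y$ is a leaf, then $H_Y$ is empty, because $Q$ wins every play in it and (ii) fails.

Take the sets $M_Y$ pairwise disjoint, except that all leaves $Y$ share one singleton. Their union $M$ has $r_P(X)$ elements. Let $\sigma$ follow $\sigma_Y$ on each *block* $H_Y\times M_Y$ and play freely elsewhere. The blocks of leaves are empty, so $\sigma$ is well defined and Lemma 3 applies to $S_Y$ and $\sigma_Y$ for every child $Y$.

Consider a fair run of $\sigma$.

* Suppose it is outside the blocks only finitely often. As $\sigma_Y$ keeps the memory in $M_Y$, the run eventually stays in one block, so $P$ wins it.
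* Otherwise, by fairness, every state of $M$ occurs infinitely often. If $Q$ won the run, its set of recurring colours would be contained in some child $Y$ of $X$. The run would then eventually stay in $S_Y$, and $P$ would win it by Lemma 3, a contradiction.

**Case 2: $Q$ owns $X$.** Since (ii) fails, $Q$ does not win $G$ fairly with memory $r_Q(X)$. By Case 1 with the players exchanged, $P$ wins some nonempty $Q$-trap $D$ fairly with memory $r_P(X)$.

Let $H$ be the largest $P$-trap contained in $V\setminus D$. Alternative (ii) fails for $H$ and $X$, so by induction $P$ also wins $H$ fairly with memory $r_P(X)$.

Give these two strategies the same memory set $M$. Follow them on $D\times M$ and $H\times M$ respectively, and play freely elsewhere. A fair run that enters $D$ stays there, so $P$ wins it. A fair run that avoids $D$ is won by $P$ by Lemma 3, with $S=V\setminus D$ and $M'=M$. ∎

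**Proof of Theorem 1(a).** Let $\sigma$ be any almost-sure strategy of Eve from $s$. Let $W$ be the set of vertices visited with positive probability when she uses $\sigma$ and Adam moves uniformly at random. Then $W$ is an Adam-trap containing $s$.

A finite path that has positive probability under $\sigma$ against some strategy of Adam also has positive probability against the uniform one. So $\sigma$ almost surely keeps the play in $W$, whatever Adam does.

Apply Proposition 4 to the arena $W$, with $X=C$ and $P$ = Eve. Suppose Adam wins a nonempty Eve-trap $D$ of $W$ fairly. Let him move uniformly until the play reaches $D$, which happens with positive probability, and then use his strategy for $D$. Since Eve stays in $W$, the play then almost surely stays in $D$, and Adam wins it by Lemma 2. This contradicts the choice of $\sigma$.

So Eve wins $W$ fairly with memory $r_{\mathcal F}$. Neither Adam nor chance can leave $W$. By Lemma 2 her strategy, extended arbitrarily outside $W$, is almost-sure from $s$. ∎

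## 5. The lower bound

Prune the Zielonka tree from the root down, as follows.

* At a non-leaf node of Adam, keep one child maximising $r_{\mathrm{Eve}}$.
* At a node of Eve, keep all non-leaf children, and one leaf child if there is any.

By the definition of $r_{\mathrm{Eve}}$, the resulting tree $T$ has exactly $r_{\mathcal F}$ leaves. Only Eve's nodes can have several children in $T$. We use the same symbol for a node and its set of colours, although different nodes may carry the same set.

For a leaf $a$, let $\hat a$ be the last node of Eve on the branch from the root to $a$. It is $a$ or the parent of $a$. It exists because $\mathcal F\neq\emptyset$ prevents the root from being a leaf of Adam. No node of $T$ has two leaf children, so $a\mapsto\hat a$ is injective.

For leaves $e$ and $a$ of $T$, define

$$
K(e,a)=
\begin{cases}
\hat a & \text{if } e=a,\\
\text{the first node on the branch to $a$ that is not on the branch to $e$} & \text{if } e\ne a.
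\end{cases}
$$

Branches separate only at Eve's nodes, so

$$
\text{Eve owns } K(e,a)\iff e=a. \tag{$*$}
$$

**The game.** In each round Eve names a leaf $e$, then Adam names a leaf $a$, and the colours of $K(e,a)$ are shown.

As an arena, this has one vertex $s$ of Eve, where each round starts, with one successor for each leaf $e$. These vertices are uncoloured. From the successor $e$, for each leaf $a$, a separate path leads back to $s$ through one uncoloured vertex and one vertex of each colour in $K(e,a)$. All vertices other than $s$ belong to Adam.

*Example.* For $C=\{1,2,3,4\}$ and $\mathcal F=\{12,123,1234\}$, we can take $T$ to have the branches $1234\supset234$ and $1234\supset124\supset12\supset1$. The table is:

| $K(e,a)$ | $a=234$ | $a=1$ |
|---|---|---|
| $e=234$ | $1234$ | $124$ |
| $e=1$ | $234$ | $12$ |

**Proof of Theorem 1(b).**

*Eve has a sure strategy.* She starts arbitrarily and then always names the leaf that Adam named in the previous round. If Adam eventually always names the same leaf $a$, the set of recurring colours is $\hat a$, which Eve owns.

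Otherwise, let $E$ be the lowest common ancestor of the leaves that he names infinitely often. Eventually every set shown is contained in $E$. His recurring leaves lie under at least two children $A,B$ of $E$, so Eve owns $E$. Infinitely often he switches into the subtree of $A$ from the subtree of another child of $E$, and each such round shows $A$. The same holds for $B$. The set $J$ of recurring colours therefore satisfies

$$A\subsetneq A\cup B\subseteq J\subseteq E.$$

Since $A$ is a maximal subset of $E$ owned by Adam, Eve owns $J$.

*Eve needs $r_{\mathcal F}$ states.* Take an almost-sure strategy from $s$ with finite memory $M$. Let $N(m)$ be the set of leaves that it names with positive probability in the configuration $(s,m)$.

Fix a leaf $a$ and let Adam always name $a$. By Lemma 2, some resulting run is fair and won by Eve. Let $R$ be the set of memory states that occur infinitely often at $s$ in this run. By fairness, the leaves that Eve names infinitely often form the set $L=\bigcup_{m\in R}N(m)$.

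The nodes $K(e,a)$ for $e\in L$ all lie on the branch to $a$. So the set of recurring colours is the highest of them. Eve owns this set, so by $(*)$ we have $a\in L$, and the highest node is $\hat a$. It follows that every $e\in L$ lies in the subtree of $\hat a$, since otherwise Adam's node $K(e,a)$ would be above $\hat a$. We can therefore choose $m_a\in R$ such that

$$a\in N(m_a)\quad\text{and}\quad N(m_a)\text{ lies in the subtree of }\hat a .$$

Suppose $m_a=m_b$. Then $\hat a$ is a node of Eve on the branch to $b$, so $\hat a$ is at or above $\hat b$. By symmetry $\hat a=\hat b$, and hence $a=b$. The states $m_a$ are thus distinct, and $|M|\ge r_{\mathcal F}$. ∎

This completes the proof of Theorem 1.

## 6. A remark on arena size

Our arena has $O(r_{\mathcal F}^2(|C|+1))$ vertices. Separately from the theorem, Horn observes that his arenas have roughly the size of the Zielonka DAG, obtained by merging nodes that carry the same set. To recover this, let the players spell their leaves one level at a time, as in his traversal.

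Prune equal sets in the same way. Start each round at the highest node of Eve in $T$. At a node $E$ of Eve, if $E$ is a leaf, it is shown. Otherwise Eve names a child $A$ in $T$, and Adam has two options.

* He *objects* by naming another child $B$ of $E$ in $T$, which is shown.
* He *accepts*. Then $E$ is shown if $A$ is a leaf, and otherwise the round continues from the unique child of $A$.

Showing a set ends the round. These rules depend only on the sets, so they need $O(|C|+1)$ vertices per node of the DAG and at most one per edge.

Eve wins by spelling a leaf $e$ of $T$ in each round. If Adam objects with $B$, she takes any leaf $a$ under $B$, and otherwise she takes $a=e$. The round has shown $K(e,a)$, and she spells $a$ next. This is the copying strategy above.

For the memory bound, let $N(m)$ be the set of leaves that she spells with positive probability, starting a round with memory $m$, when Adam always accepts. Let Adam fix $a$ and object at her first deviation from its branch, naming the child on that branch. A round started with memory $m$ then shows, with positive probability, exactly the nodes $K(e,a)$ with $e\in N(m)$. The proof above now applies, with the argument of Lemma 2 used on whole rounds.
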